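\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\newcommand{\rr}{\mathbb R}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\nn}{\mathbb N}
\newcommand{\cs}{\mathcal S}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cx}{\mathcal X}
\newcommand{\vz}{\varphi}
\newcommand{\ls}{\lesssim}
\newcommand{\bt}{B^{s,\tau}_{p,q}(\rn)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Haar Functions in Besov-type Spaces]{A Direct Approach to Haar Functions in Besov-type Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A description of the Besov-type space $\bt$ by Haar expansions presupposes
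that the Haar functions lie in this space and act on it as continuous
functionals. Yuan, Sickel and Yang found the exact parameter range for the first
property and, up to one limiting case, for the second. This article gives a
short proof of both results from the defining quasi-norm, without smooth
wavelets, differences or interpolation. The proof applies to every non-zero
dyadic step function and also decides the remaining limiting case.
\end{abstract}

\subjclass[2020]{Primary 42C15; Secondary 46E35}
\keywords{Besov-type space, Haar system, characteristic function,
Littlewood--Paley decomposition}
\maketitle

\section{Introduction}

The Besov-type spaces $\bt$ add a Morrey parameter $\tau$ to the Besov scale.
Smoothness is measured on each dyadic cube $P$, at the scales finer than $P$,
and the outcome is compared with $|P|^\tau$.

To make this precise, call a pair $\vz_0,\vz\in\cs(\rn)$ \emph{admissible} if
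$\widehat{\vz_0}$ is supported in $\{|\xi|\le2\}$ and has no zero in
$\{|\xi|\le5/3\}$, while $\widehat\vz$ is supported in $\{1/2\le|\xi|\le2\}$ and
has no zero in $\{3/5\le|\xi|\le5/3\}$. Put $\vz_j:=2^{jn}\vz(2^j\cdot)$ for
$j\ge1$. Let $\cq$ be the family of dyadic cubes $2^{-j}(k+[0,1)^n)$, where
$j\in\mathbb Z$ and $k\in\mathbb Z^n$. For $P\in\cq$ of side length $\ell(P)$,
define $J_P\ge0$ by $2^{-J_P}=\min\{1,\ell(P)\}$.

\begin{definition}\label{def}
For $s\in\rr$, $\tau\in[0,\infty)$ and $p,q\in(0,\infty]$, a distribution
$f\in\cs'(\rn)$ belongs to $\bt$ if
\[
\|f\|_{\bt}:=\sup_{P\in\cq}\,|P|^{-\tau}
\Big\|\big\{2^{js}\|\vz_j*f\|_{L^p(P)}\big\}_{j\ge J_P}\Big\|_{\ell^q}<\infty .
\]
\end{definition}

\begin{remark}\label{basic}
(i) Any two admissible pairs give equivalent quasi-norms; see
\cite[Corollary 2.1]{ysy10}. This is the only result on Besov-type spaces that
we use without proof.

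(ii) Each of the $2^n$ orthants is an increasing union of dyadic cubes. Hence,
for $\tau=0$, the quasi-norm is equivalent to the usual Besov quasi-norm
$\|\{2^{js}\|\vz_j*f\|_{L^p(\rn)}\}_{j\ge0}\|_{\ell^q}$.
\end{remark}

The behavior of the Haar system in Besov spaces is well understood; see Triebel
\cite[Chapter 2]{t10} and, for the limiting cases, Oswald \cite{os} and
Garrig\'os, Seeger and Ullrich \cite{gsuB}. For general $\tau$, Yuan, Sickel
and Yang \cite{ysy20} studied two questions about a Haar function $h$:
\begin{itemize}
\item When does $h$ belong to $\bt$?
\item When does $f\mapsto\int fh$ extend to a continuous functional on $\bt$?
\end{itemize}
They answered the first completely and the second apart from one limiting case.
Haroske and Triebel \cite[Section 5.5]{ht} later considered the characteristic
function of a cube in a wider family of Morrey smoothness spaces. More general
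sets are treated in \cite{ysy24}, mainly for $p,q\ge1$ and $s>0$. The optimal
range of the Haar characterization on the line was found by Sickel, Yang, Yuan
and Zhao \cite{syyz}.

The proofs in \cite{ysy20} draw on much of the theory of these spaces. They use
the characterizations by Daubechies wavelets and by differences, the
$\pm$-method of interpolation, a pointwise multiplier theorem, the
identification of $\bt$ for $\tau>1/p$, the known answer to the first question
for $\tau=0$, and a local integrability theorem of Haroske, Moura and Skrzypczak
\cite{hms}. The counterexamples come in three families, one of which needs an
inductive selection of dyadic cubes.

Our aim is to prove all the main results of \cite{ysy20} without these tools.
The point is that $\vz_j*h$ can be read off directly: it has size one on a layer
of thickness about $2^{-j}$ along a jump of $h$, and it decays rapidly away from
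the jumps. This answers the first question for all parameters at once. Together
with the inequalities of H\"older and Nikol'skii, it gives the positive answers
to the second. All negative answers come from one formula, in which a
band-limited function is averaged over regular grids in these layers. A suitable
mesh size also settles the case left open in \cite{ysy20}.

Several ideas are borrowed. For $\tau=0$, Garrig\'os, Seeger and Ullrich work
directly with convolutions of step functions \cite[Section 5]{gsuB} and define
the Haar functionals by Littlewood--Paley series; see \cite[Section 8]{gsuF} and
\cite[Section 3]{gsuH}. Lemma \ref{nik} and its proof are classical; compare
\cite[Sections 1.3.2 and 1.4.1]{t83}. The case distinction in Section
\ref{suff} follows \cite{ysy20}. So does the idea of placing building blocks of
all scales along one face, and of using fewer of them when $p<1$.

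The theorems are stated in Section \ref{main}. Section \ref{tools} contains
three elementary lemmas, and Sections \ref{pf1} and \ref{pf2} contain the proofs
of the theorems.

We close with some notation. We write
$\widehat g(\xi):=\int_\rn g(x)e^{-ix\xi}\,dx$,
$\langle f,g\rangle:=\int_\rn fg$ and $e_1:=(1,0,\dots,0)$, and we put
$1/\infty:=0$. The \emph{left face} of a cube $a+[0,\delta)^n$ is
$a+\{0\}\times[0,\delta)^{n-1}$; it is a point if $n=1$. The constants implied
by $\ls$ and $\asymp$ may depend on $n$, on the exponents and on the fixed
functions $h,\vz_0,\vz,\zeta$, but on nothing else.

\section{Main results}\label{main}

Form all $n$-fold tensor products of the functions $\mathbf 1_{[0,1)}$ and
$\mathbf 1_{[0,1/2)}-\mathbf 1_{[1/2,1)}$. One of them is
$\cx:=\mathbf 1_{[0,1)^n}$. The \emph{Haar system} consists of the functions
$\cx(\cdot-m)$ and $2^{jn/2}g(2^j\cdot-m)$, where $g$ is any of the other
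products, $j\ge0$ and $m\in\mathbb Z^n$. Each Haar function is a \emph{step
function}, by which we mean a finite linear combination of characteristic
functions of dyadic cubes. No other property of it will matter. Throughout, let
\[
\rho:=n\Big(\frac1p-\tau\Big).
\]

\begin{theorem}\label{thm1}
Let $s\in\rr$, $\tau\in[0,\infty)$, $p,q\in(0,\infty]$, and let $h\ne0$ be a step
function. Then $h\in\bt$ if and only if $s\le\rho$ and, in addition,
\[
\text{either}\quad s<\frac1p\qquad\text{or}\qquad s=\frac1p\ \text{ and }\ q=\infty .
\]
\end{theorem}

For the second question we divide the pairs $(p,\tau)$ into four regions and
define critical values $s_*$ and $q_*$ as follows:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l|c|c}
 &\text{region}&s_*&q_*\\ \hline
\text{(I)}&p\in(0,\infty],\quad \tau>\frac{n-1}{np}&\rho-1&0\\
\text{(II)}&p\in[1,\infty],\quad 0\le\tau\le\frac{n-1}{np}&\frac1p-1&1\\
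\text{(III)}&p\in(0,1),\quad \tau=0&(1-p)\rho&1\\
\text{(IV)}&p\in(0,1),\quad 0<\tau\le\frac{n-1}{np}&(1-p)\rho&p
\end{array}
\]

\begin{theorem}\label{thm2}
Let $s\in\rr$, $\tau\in[0,\infty)$, $p,q\in(0,\infty]$, and let $h\ne0$ be a step
function. The functional $f\mapsto\langle f,h\rangle$ on $\bt\cap L^1(\rn)$ has
a continuous linear extension to $\bt$ if and only if
\[
\text{either}\quad s>s_*\qquad\text{or}\qquad s=s_*\ \text{ and }\ q\le q_* .
\]
In particular, the value $s=s_*$ is excluded in region {\rm(I)}.
\end{theorem}

\begin{remark}
(i) Theorem \ref{thm1} contains all three parts of \cite[Theorem 2.1]{ysy20}.
Note that, for $\tau>1/p$, we have $\rho<0$, so that only the condition
$s\le\rho$ remains. Since $(1-p)\rho=(1-\tau p)n(1/p-1)$, Theorem \ref{thm2}
contains Theorems 2.3, 2.5, 2.8 and Corollary 2.7 of \cite{ysy20}, in the
numbering of the arXiv version.

(ii) The case left open in \cite[Remark 2.6]{ysy20} is region (IV) with $s=s_*$
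and $q\in(p,1]$. By Theorem \ref{thm2}, no continuous extension exists there.
To our knowledge, this is new.
\end{remark}

\section{Littlewood--Paley pieces}\label{tools}

\subsection{A local Nikol'skii inequality}

By Remark \ref{basic}(i), we may fix a convenient admissible pair. Let
$\widehat{\vz_0}$ be smooth and radial, equal to $1$ for $|\xi|\le11/10$, equal
to $0$ for $|\xi|\ge9/5$, and strictly decreasing in $|\xi|$ in between. Put
$\widehat\vz:=\widehat{\vz_0}-\widehat{\vz_0}(2\cdot)$. Then $\widehat\vz$ is
positive for $11/20<|\xi|<9/5$ and vanishes elsewhere, so the pair is
admissible. The functions $\vz_j$ are even, and
\begin{equation}\label{unity}
\sum_{j=0}^L\vz_j=2^{Ln}\vz_0(2^L\cdot),\qquad
\vz_j=\sum_{i\ge0,\ |i-j|\le1}\vz_i*\vz_j .
\end{equation}
Moreover, $\widehat\vz=1$ on $\Omega:=\{9/10\le|\xi|\le11/10\}$. The functions
$\widehat{\vz_i}$ are non-negative and add up to $1$. Hence, for $j\ge1$,
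\begin{equation}\label{plateau}
\widehat{\vz_j}=1\quad\text{and}\quad\widehat{\vz_i}=0\ \ (i\ne j)
\qquad\text{on }2^j\Omega .
\end{equation}

\begin{lemma}\label{nik}
Let $p\in(0,\infty]$. For any $f\in\cs'(\rn)$ and $j\ge0$,
\[
\|\vz_j*f\|_{\infty}\ls2^{jn/p}\sup_{P\in\cq,\ \ell(P)=2^{-j}}\|\vz_j*f\|_{L^p(P)} .
\]
\end{lemma}

\begin{proof}
Let $g:=(\vz_j*f)(2^{-j}\cdot)$ and $M_p(g):=\sup_{\ell(P)=1}\|g\|_{L^p(P)}$. The
claim is that $\|g\|_\infty\ls M_p(g)$, and by H\"older's inequality we may
assume $p\le1$. The function $g$ grows at most polynomially. Thus, for
$\varepsilon\in(0,1)$, the function $g_\varepsilon:=g\,\vz_0(\varepsilon\cdot)$ is
bounded, and its spectrum lies in $\{|\xi|\le4\}$. So
$g_\varepsilon=g_\varepsilon*4^n\vz_0(4\cdot)$, and the decay of $\vz_0$ gives
\[
\|g_\varepsilon\|_\infty\ls M_1(g_\varepsilon)
\le\|g_\varepsilon\|_\infty^{1-p}M_p(g_\varepsilon)^p .
\]
Therefore $\|g_\varepsilon\|_\infty\ls M_p(g_\varepsilon)\ls M_p(g)$. Now let
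$\varepsilon\to0$ and use $\vz_0(0)>0$.
\end{proof}

\subsection{The pieces of a step function}

From now on, $h\ne0$ is a fixed step function. We estimate $\vz_j*h$ first from
above and then from below.

\begin{lemma}\label{upper}
Let $u\in(0,\infty]$. For any $j\ge0$ and $P\in\cq$,
\[
\|\vz_j*h\|_{L^u(P)}\ls2^{-j/u}\,2^{-J_P(n-1)/u}\,[1+\dist(0,P)]^{-n-1}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the union of the boundaries of the cubes that make up $h$, and
let $d(x):=\dist(x,\Gamma)$. For every fixed $m>0$,
\[
|\vz_j*h(x)|\ls[1+2^jd(x)]^{-m}.
\]
For $j=0$, this holds because $\vz_0*h\in\cs(\rn)$. For $j\ge1$, it holds because
$\vz_j*h(x)=\int\vz_j(y)[h(x-y)-h(x)]\,dy$, where the bracket is bounded and
vanishes for $|y|<d(x)$.

The set $\Gamma$ is bounded, so $1+|x|\ls1+2^jd(x)$. It also lies in finitely
many hyperplanes $\{x_i=a\}$, so $d(x)\ge\min_{(i,a)}|x_i-a|$. Taking
$m=n+1+2n/u$, we obtain
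\[
|\vz_j*h(x)|\ls(1+|x|)^{-n-1}\max_{(i,a)}\,(1+2^j|x_i-a|)^{-2/u}
\prod_{l\ne i}(1+|x_l|)^{-2/u}.
\]
For $u=\infty$, this is the claim. Otherwise, bound the first factor by
$[1+\dist(0,P)]^{-n-1}$ and integrate the $u$-th power over $P$, one variable at
a time. The variable $x_i$ contributes at most $2\cdot2^{-j}$, and each other
variable at most $\min\{2,\ell(P)\}\le2\cdot2^{-J_P}$.
\end{proof}

\begin{lemma}\label{lower}
Let $\zeta\in\cs(\rn)$ satisfy $\widehat\zeta\ge0$ and $\widehat\zeta(e_1)>0$, and
put $\zeta_j:=2^{jn}\zeta(2^j\cdot)$. Then there exist a cube $R\in\cq$ with left
face $F$, a non-empty open interval $T\subset(0,1)$, and numbers $j_0\ge1$ and
$\omega\in\mathbb C$ such that, for any $j\ge j_0$,
\[
\re(\omega\,\zeta_j*h)\ge1\qquad\text{on}\quad
S_j:=\{z+2^{-j}te_1:\ z\in F,\ t\in T\}.
\]
\end{lemma}

\begin{proof}
Choose a dyadic side length $4\delta$ so small that $h$ is constant on every
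dyadic cube of this size. Among such cubes on which $h\ne0$, pick one,
$a+[0,4\delta)^n$, with $a_1$ minimal, and let $c\ne0$ be the value of $h$ on it.
Let $R:=a+(0,2\delta,\dots,2\delta)+[0,\delta)^n$. If $z\in F$ and $|y|<\delta$,
then $h(z+y)$ equals $c$ for $y_1\ge0$ and $0$ for $y_1<0$. Hence, for $z\in F$
and $t\in(0,1)$, the second factor of the integrand in
\[
\zeta_j*h(z+2^{-j}te_1)=\int_\rn\zeta(y)\,h\big(z+2^{-j}(te_1-y)\big)\,dy
\]
equals $c\,\mathbf 1_{\{y_1\le t\}}$ whenever $|y|<2^j\delta-1$. As $j\to\infty$,
the integral therefore tends, uniformly in $z$ and $t$, to $cZ(t)$, where
$Z(t):=\int_{y_1\le t}\zeta(y)\,dy$. By Fourier inversion in the first variable,
\[
Z'(0)=\frac1{2\pi}\int_\rr\widehat\zeta(\xi_1e_1)\,d\xi_1>0 .
\]
Thus $Z(t_0)\ne0$ for some $t_0\in(0,1)$. It remains to take
$\omega:=2/[cZ(t_0)]$, a small interval $T$ around $t_0$, and a large $j_0$.
\end{proof}

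\section{Proof of Theorem \ref{thm1}}\label{pf1}

\textbf{Step 1)} Sufficiency. Let $P\in\cq$ and $j\ge J:=J_P$. Since
$|P|^{-\tau}\le2^{Jn\tau}$, Lemma \ref{upper} with $u=p$ gives
\begin{equation}\label{two}
|P|^{-\tau}2^{js}\|\vz_j*h\|_{L^p(P)}
\ls2^{J(n\tau-\frac{n-1}p)}2^{j(s-\frac1p)}
=2^{J(s-\rho)}\,2^{(j-J)(s-\frac1p)}.
\end{equation}
Hence $h\in\bt$ provided that
\begin{equation}\label{cond}
\sup_{J\ge0}2^{J(s-\rho)}<\infty\qquad\text{and}\qquad
\{2^{k(s-1/p)}\}_{k\ge0}\in\ell^q .
\end{equation}
These are exactly the conditions of the theorem.

\smallskip
\textbf{Step 2)} Necessity. Apply Lemma \ref{lower} with $\zeta=\vz$. For each
large $J$, choose a dyadic cube $P\subset R$ with $\ell(P)=2^{-J}$ whose left
face lies in $F$. For any $j\ge J$, we have $|\vz_j*h|\ge1/|\omega|$ on
$P\cap S_j$, and this set has measure $|T|\,2^{-j}2^{-J(n-1)}$. So, for these
cubes, the inequality in \eqref{two} can be reversed. Thus $h\in\bt$ implies
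\eqref{cond}. \qed

\section{Proof of Theorem \ref{thm2}}\label{pf2}

Our candidate for the extension is
\begin{equation}\label{ext}
\Lambda f:=\sum_{j=0}^\infty\langle\vz_j*f,h\rangle .
\end{equation}
By \eqref{unity}, the partial sums of $\sum_j\vz_j$ form an approximate identity.
Hence $\Lambda f=\langle f,h\rangle$ for $f\in L^1(\rn)$, and indeed for
$f\in L^r(\rn)$ with any $r\in[1,\infty]$.

\subsection{Sufficiency of the conditions}\label{suff}

Assume that $s>s_*$, or that $s=s_*$ and $q\le q_*$. It suffices to show that the
series \eqref{ext} converges absolutely, with a uniform bound, when
$\|f\|_{\bt}\le1$. By \eqref{unity} and Fubini's theorem,
\[
\langle\vz_j*f,h\rangle=\sum_{i\ge0,\ |i-j|\le1}\langle\vz_j*f,\vz_i*h\rangle .
\]
Let $u\in[1,\infty]$. On each dyadic cube $P$ with $\ell(P)=1$, apply H\"older's
inequality and then Lemma \ref{upper} with the exponent conjugate to $u$. The
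weights $[1+\dist(0,P)]^{-n-1}$ are summable over these cubes, so
\begin{equation}\label{master}
\sum_{j=0}^\infty|\langle\vz_j*f,h\rangle|
\ls\sup_{\ell(P)=1}\sum_{j=0}^\infty c_j,\qquad
c_j:=2^{j(1/u-1)}\|\vz_j*f\|_{L^u(P)} .
\end{equation}
Fix such a cube $P$ and put $a_j:=2^{js}\|\vz_j*f\|_{L^p(P)}$. Definition
\ref{def} and Lemma \ref{nik} give
\begin{equation}\label{bounds}
\|\{a_j\}_{j\ge0}\|_{\ell^q}\le1\qquad\text{and}\qquad
\|\vz_j*f\|_\infty\ls2^{j(\rho-s)} .
\end{equation}
We now choose $u$.

In region (I), take $u=\infty$. Then $c_j\ls2^{j(s_*-s)}$.

In region (II), take $u=p$. Then $c_j=2^{j(s_*-s)}a_j$.

In regions (III) and (IV), take $u=1$. Then
\begin{equation}\label{small}
c_j\le\|\vz_j*f\|_\infty^{1-p}\,\|\vz_j*f\|_{L^p(P)}^p\ls2^{j(s_*-s)}a_j^p .
\end{equation}
In region (III), this can be improved. The numbers
$\widetilde a_j:=2^{js}\|\vz_j*f\|_{L^p(\rn)}$ satisfy
$\|\{\widetilde a_j\}\|_{\ell^q}\ls1$ by Remark \ref{basic}(ii), and Lemma
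\ref{nik} gives $\|\vz_j*f\|_\infty\ls2^{j(\rho-s)}\widetilde a_j$. So the first
inequality in \eqref{small} yields $c_j\ls2^{j(s_*-s)}\widetilde a_j$.

In each region, it follows that $\sum_jc_j\ls1$. For $s>s_*$ this is due to the
geometric factor, and for $s=s_*$ to the inclusion $\ell^q\subset\ell^{q_*}$. By
\eqref{master}, $\Lambda$ is the required extension.

\subsection{Necessity of the conditions}

Assume that $s<s_*$, or that $s=s_*$ and $q>q_*$. We construct Schwartz functions
$f_L$ which are bounded in $\bt$ and satisfy $|\langle f_L,h\rangle|\to\infty$.

\smallskip
\textbf{Step 1)} The test functions. Fix an even $\zeta\in\cs(\rn)$ such that
$\widehat\zeta$ is non-negative, supported in $\Omega$ and positive at $e_1$. Let
$R$, $S_j$, $j_0$ and $\omega$ be given by Lemma \ref{lower}, and put
$\delta:=\ell(R)$. For $j\ge j_0$, let $K_j\in\{1,\dots,2^j\}$ be a number to be
chosen in Step 3). The layer $S_j$ contains a translate $E_j$ of the grid
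\[
\{0\}\times\frac\delta{K_j}\{0,1,\dots,K_j-1\}^{n-1},
\]
which has $N_j:=K_j^{n-1}$ points. Define
\[
g_j:=\frac1{N_j}\sum_{z\in E_j}\zeta_j(\cdot-z)\qquad\text{and}\qquad
f_L:=\sum_{j=j_0}^L\frac{g_j}j .
\]
The number $\langle g_j,h\rangle$ is the mean of $\zeta_j*h$ over $E_j$. Hence
Lemma \ref{lower} gives
\begin{equation}\label{diverge}
\re\big(\omega\langle f_L,h\rangle\big)\ge\sum_{j=j_0}^L\frac1j\to\infty
\qquad\text{as }L\to\infty .
\end{equation}
By \eqref{plateau}, $\vz_j*f_L$ equals $g_j/j$ for $j_0\le j\le L$ and vanishes
for all other $j$. Therefore
\begin{equation}\label{norm}
\|f_L\|_{\bt}\le\sup_{P\in\cq}
\big\|\{2^{j(s-s_*)}b_j\}_{j\ge\max\{J_P,j_0\}}\big\|_{\ell^q},
\end{equation}
where $b_j:=|P|^{-\tau}2^{js_*}j^{-1}\|g_j\|_{L^p(P)}$.

\smallskip
\textbf{Step 2)} Counting grid points. Let $P\in\cq$, $J:=J_P$ and
$j\ge\max\{J,j_0\}$. We claim that
\begin{equation}\label{bj}
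b_j\ls\frac{2^{Jn\tau}\,2^{j(s_*+n-n/p)}}{jN_j}\,
\big[1+N_j2^{-J(n-1)}\big]^{1/p},
\end{equation}
uniformly in $K_j$. The points of $2^jE_j$ are at least $\delta$ apart, so
$\sum_{z\in E_j}(1+2^j|x-z|)^{-n-1}\ls1$. If $z(x)$ is a point of $E_j$ nearest
to $x$, the decay of $\zeta$ therefore gives
\[
|g_j(x)|\ls2^{jn}N_j^{-1}\big(1+2^j|x-z(x)|\big)^{-(n+1)/p}.
\]
This proves \eqref{bj} for $p=\infty$, so let $p<\infty$. The point $z(x)$ is
found by rounding each coordinate of $x$ to the grid. As $x$ runs through $P$,
each of its last $n-1$ coordinates takes at most
$\min\{K_j,\,2+K_j\ell(P)/\delta\}\ls1+K_j2^{-J}$ values. Thus $z(x)$ takes
$\ls1+N_j2^{-J(n-1)}$ values. Each of them contributes $\ls2^{-jn}$ to
$\int_P(1+2^j|x-z(x)|)^{-n-1}\,dx$, and \eqref{bj} follows.

\smallskip
\textbf{Step 3)} The choice of the mesh. Let $\gamma:=n\tau-(n-1)/p=1/p-\rho$.
Then $\gamma>0$ in region (I), and $\gamma\le0$ in the other regions.

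In regions (I) and (II), take $K_j:=2^j$. The bracket in \eqref{bj} is at most
$2\cdot2^{(j-J)(n-1)}$, and so
\[
b_j\ls j^{-1}\,2^{J\gamma}\,2^{j(s_*+1-1/p)}\le
\begin{cases}
2^{-(j-J)\gamma}&\text{in region (I)},\\
j^{-1}&\text{in region (II)}.
\end{cases}
\]

In region (III), take $K_j:=1$. Since $\tau=0$ and $s_*=n/p-n$, we get
$b_j\ls j^{-1}$.

In region (IV), we have $n\ge2$ and $0<np\tau\le n-1$. Take
\[
K_j:=\big\lceil(2^{jnp\tau}/j)^{1/(n-1)}\big\rceil\le2^j .
\]
Since $\inf_{j\ge1}2^{jnp\tau}/j>0$, we have $jN_j\asymp2^{jnp\tau}$. Also
$s_*+n-n/p=np\tau-n\tau$. Hence
\begin{equation}\label{new}
b_j\ls2^{-(j-J)n\tau}\big[1+j^{-1/p}\,2^{jn\tau}\,2^{-J(n-1)/p}\big]
=2^{-(j-J)n\tau}+2^{J\gamma}j^{-1/p}.
\end{equation}

In all four regions, the sequence $\{b_j\}$ is thus bounded in $\ell^r$,
uniformly in $P$, for every $r\in(q_*,\infty]$. We use this with $r=q$ if $s=s_*$,
and with $r=\infty$ if $s<s_*$. In both cases, \eqref{norm} shows that
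$\sup_L\|f_L\|_{\bt}<\infty$. By \eqref{diverge}, no continuous extension exists.
This completes the proof of Theorem \ref{thm2}. \qed

\begin{remark}
Estimate \eqref{new} explains why $q_*$ drops from $1$ to $p$ as soon as
$\tau>0$. In \cite{ysy20}, level $j$ carries about $2^{jnp\tau}$ blocks, and the
small coefficient of that level lowers their height. Here the factor $1/j$ lowers
their number instead. The effect on $\langle f_L,h\rangle$ is the same, but the
$L^p$ quasi-norm gains $j^{-1/p}$ rather than $j^{-1}$. The price is the term
$2^{-(j-J)n\tau}$, which comes from a single block and decays only if $\tau>0$.
\end{remark}

\end{document}
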